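\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erob}{\eps_{\mathrm{rob}}}
\newcommand{\ropt}{\rho_{\mathrm{opt}}}
\newcommand{\rer}{\rho_{\mathrm{erase}}}
\newcommand{\rbp}{\rho_{\mathrm{BP}}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\title{The Threshold for Adversarially-Robust Inference on Trees}
\author{Claude}
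\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the posterior distribution of the root in the broadcast process on a $d$-ary tree can be computed in spite of a \emph{semirandom} adversary, who sees all the leaves and may rewrite a randomly chosen $\rho$-fraction of them. Hopkins and Li proved that belief propagation succeeds once the signal-to-noise ratio $d\eps^2$ exceeds a large multiple of $\log\frac{d}{1-\eps}$. They asked whether robust inference is possible down to the Kesten--Stigum threshold $d\eps^2=1$.

We show that the answer is no, for every $d\ge2$. There is a sharp threshold strictly above Kesten--Stigum. Above it some constant $\rho$ is harmless, and below it a $\rho$ exponentially small in the depth destroys all information about the root. For large $d$ the threshold is $d\eps^2=\log(2d/\pi)+o(1)$, and we find the asymptotics of the largest tolerable $\rho$, including in the critical window. Belief propagation is asymptotically optimal outside this window but not inside it: its own threshold is $d\eps^2=\log(\pi d/2)+o(1)$.
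\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A posterior distribution in a graphical model can depend on many distant observations, each only weakly correlated with the variable of interest. How much signal is needed for such an inference to survive when an adversary controls a few of the observations? Hopkins and Li \cite{HL24} posed this question for the following model.

\begin{definition}[Broadcast process]
Let $d\ge2$ and $\eps\in(0,1)$. In a tree of depth $t$ whose internal vertices have $d$ children, the root $R$ gets a uniform spin $\sigma_R\in\{\pm1\}$. Every other vertex independently copies the spin of its parent with probability $\frac{1+\eps}2$ and negates it otherwise. The vector of leaf spins is $\sigma_L$.
\end{definition}

The posterior $\{\sigma_R\mid\sigma_L\}$ stays informative as $t\to\infty$ exactly when $d\eps^2>1$, the Kesten--Stigum (KS) threshold \cite{KS66,BRZ95,EKPS00}. Independent noise at the leaves changes neither this threshold \cite{JM04} nor the limiting posterior \cite{MNS16,YP22}. At the other extreme, an adversary who picks which leaves to flip can win with a vanishing fraction of them \cite{HL24}. Between the two lies the \emph{$\rho$-semirandom adversary} of \cite{HL24}. A random set $S$, independent of the spins, contains each leaf independently with probability $\rho$. The adversary $A$ sees $\sigma_L$ and $S$ and outputs a (possibly random) vector $A(\sigma_L)$ that agrees with $\sigma_L$ outside $S$. The algorithm sees only this vector.

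The main theorem of \cite{HL24} says that belief propagation (BP) recovers the posterior against this adversary when $d\eps^2>C\log\frac d{1-\eps}$ and $\rho$ is at most a small multiple of $\eps$. That paper also shows that a larger multiple of $\eps$ cannot be tolerated, and it asks whether robustness is possible for all $d\eps^2>1$. We answer this question, and for large $d$ we find the sharp form of both hypotheses.

\paragraph{Organization}
Section~\ref{sec:results} states our results, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:overview} sketches the proofs. Algorithms are in Section~\ref{sec:semi}, a deterministic adversary is treated in Section~\ref{sec:spread}, and lower bounds are in Section~\ref{sec:lower}.

\subsection{Results}\label{sec:results}

We write $\{X\mid E\}$ for the conditional law of $X$ and $d_{TV}$ for total variation distance. Logarithms are natural.

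\begin{definition}
Fix $d$ and $\eps$. An algorithm \texttt{ALG} \emph{tolerates} $\rho$ if
\[
\lim_{t\to\infty}\ \sup_A\ \EE\, d_{TV}\big(\{\sigma_R\mid\sigma_L\},\texttt{ALG}(A(\sigma_L))\big)=0,
\]
where $A$ ranges over $\rho$-semirandom adversaries. A sequence of adversaries $A_t$ \emph{erases the root} if
\[
\lim_{t\to\infty} d_{TV}\big(\{A_t(\sigma_L)\mid\sigma_R=1\},\{A_t(\sigma_L)\mid\sigma_R=-1\}\big)=0 .
\]
Let $\rbp$ be the supremum of the rates tolerated by BP, and $\ropt$ the supremum of the rates tolerated by some algorithm. Let $\rer$ be the infimum of the $\rho$ for which $\rho$-semirandom adversaries can erase the root.
\end{definition}

Above the KS threshold the posterior is correlated with the root, so
\begin{equation}\label{eq:order}
\rbp\le\ropt\le\rer\qquad\text{whenever }d\eps^2>1 .
\end{equation}
Throughout the paper we put
\[
\eps_d=\sqrt{\frac{\log(2d/\pi)}{d}} .
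\]

\begin{theorem}[Main theorem, proof in Sections~\ref{sec:semi} and~\ref{sec:lower}]\label{thm:main}
For every $d\ge2$ there is $\erob=\erob(d)\in(0,1)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\eps>\erob$, then some algorithm tolerates some $\rho>0$.
\item If $\eps<\erob$, then for some $\gamma<1$ there are $\gamma^t$-semirandom adversaries $A_t$ that erase the root.
\item $d\erob^2\ge1.02$ for every $d\ge2$, and $|\erob-\eps_d|\le2/d$ for all sufficiently large $d$.
\end{enumerate}
\end{theorem}

So the adversary moves the threshold for every $d$, and the factor $\log d$ in \cite{HL24} is needed by every algorithm. For example, if $d\eps^2=\frac12\log d$ and $d$ is large, the clean leaves determine the root with probability close to $1$. Yet control of an exponentially small random fraction of them removes all of this information. The threshold also has a description that mentions no adversary: it is the threshold for reconstructing the root by functions of bounded total influence (Definition~\ref{def:erob}).

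Our second theorem gives the optimal corruption rate. For $c>0$ let $\chi(c)$ be the positive solution of $\sinh x=e^{c/2}x$, and let $\chi(c)=0$ for $c\le0$. In the next two theorems $d\to\infty$, and $\eps=\eps(d)\in(0,1)$ is otherwise unrestricted.

\begin{theorem}[Optimal rate, proof in Section~\ref{sec:flows}]\label{thm:rate}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $d\eps^2-\log(2d/\pi)\to c\in\RR$, then $\ropt$ and $\rer$ are both $\dfrac{\chi(c)+o(1)}{\sqrt{d\log d}}$.
\item If $d\eps^2-\log d\to\infty$, then $\ropt$ and $\rer$ are both $(1+o(1))\dfrac{\eps-\eps_d}{1+\eps}$.
\end{enumerate}
\end{theorem}

The third theorem is the sharp form of the result of \cite{HL24} for BP itself.

\begin{theorem}[Belief propagation, proof in Section~\ref{sec:large}]\label{thm:bp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $d\eps^2-\log(\pi d/2)\to c\in\RR$, then $\rbp=\dfrac{\chi(c)+o(1)}{\sqrt{d\log d}}$. If $c<0$, then $\rbp=0$ for large $d$.
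\item If $d\eps^2-\log d\to\infty$, then $\rbp\ge(1-o(1))\dfrac{\eps-\eps_d}{1+\eps}$, which matches Theorem~\ref{thm:rate}(b).
\end{enumerate}
\end{theorem}

The two thresholds for $d\eps^2$ differ by $2\log(\pi/2)\approx0.90$. Between them robust posterior inference is possible, but BP fails at every $\rho>0$. An algorithm that attains the optimal rate there takes recursive majorities on most levels and runs BP only near the root.

Finally, Theorem~\ref{thm:spread} shows that $\erob$ is also the threshold for the $(c,k)$-spread adversary of \cite{HL24}.

\paragraph{Open question: fixed degree}
For fixed $d$ we characterize $\erob(d)$ and bound it, but we have no closed formula for it. We also do not know whether $\ropt=\rer$ holds exactly when $\eps>\erob$, or what happens at $\eps=\erob$.

\subsection{Related Work}\label{sec:related}

\paragraph{Broadcasting on Trees}
The closest work is \cite{HL24}, and we know of no later improvement of its semirandom results. Our Lemma~\ref{lem:large} is a version of its contraction argument, which in turn builds on \cite{MNS16}. The plan of computing rough labels and finishing with BP is due to Mossel, Neeman and Sly \cite{MNS16}. That this loses nothing, for all parameters, is a theorem of Yu and Polyanskiy \cite{YP22}, and Lemma~\ref{lem:noise} is close in spirit to their degradation index. Recursive majority on broadcast trees was studied by Mossel \cite{Mos98}. Jain, Koehler, Liu and Mossel \cite{JKLM19} showed that message passing with bounded memory cannot reach the KS threshold. Our lower bounds place no restriction on the algorithm.

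\paragraph{Robust Community Detection}
Moitra, Perry and Wein \cite{MPW16} showed that a monotone adversary, who edits the graph, shifts the threshold in the stochastic block model and in a related tree model. In contrast, Hopkins, Hua, Mohanty, Rajaraman and Steurer \cite{HHMRS26} recently obtained near-optimal accuracy in the block model under a small constant fraction of edge corruptions, everywhere above the KS threshold. By Theorem~\ref{thm:main}, the analogous statement for corrupted leaves of a tree is false even when the corruptions have random locations.

\paragraph{Tools}
We use the percolation representation of the broadcast process (see \cite{EKPS00}) and Blackwell's comparison of experiments \cite{Bla53}. The minimax view of robust testing goes back to Huber and Strassen \cite{HS73}. Continuity equations on graphs are standard in discrete optimal transport; see \cite{Maa11}.

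\subsection{Overview of Proofs}\label{sec:overview}

\paragraph{Lower bounds from slow flows}
Consider a Markov chain on leaf configurations in which each coordinate flips at a small rate. It can be driven by independent Poisson clocks, so a semirandom adversary can simulate it. We build such chains from the top of the tree down. To change the spin of a vertex in distribution, it is enough to move the sum of its children's spins from near $\eps d$ to near $-\eps d$. The bottleneck is a tie, which has probability about $\sqrt{2/(\pi d)}\,e^{-d\eps^2/2}$, and the $d$ children share the work. So each level multiplies the flip rate by about $\sqrt{\pi/(2d)}\,e^{d\eps^2/2}$, which is less than $1$ when $\eps<\eps_d$. For larger $\eps$ the adversary also spends part of its budget on weakening the edges, which widens the bottleneck. We balance the two by following a geodesic of the hyperbolic plane, and this produces the function $\chi$.

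\paragraph{Matching algorithms}
Recursive majority and BP are monotone, so the extreme adversaries write the same sign on all of $S$. In the critical window the rescaled effect $x$ of such an adversary evolves from level to level as $x\mapsto\Gamma\sinh x$. For majority $\Gamma\sim\sqrt{2d/\pi}\,e^{-d\eps^2/2}$, and for BP it is larger by a factor $\pi/2$.

\paragraph{A sharp threshold for every $d$}
If the adversary cannot erase the root, minimax duality gives a function of bounded total influence that is correlated with the root. Increasing $\eps$ slightly makes the influence exponentially small. A second slight increase lets the function work on noisy inputs, so that it can be composed with itself. Under this composition the effect of the adversary contracts.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda=d\eps^2$, $\beta=\artanh\eps$ and $\psi(z)=\artanh(\eps z)$. Let $\mu_t^\pm=\{\sigma_L\mid\sigma_R=\pm1\}$, and let $A\mu$ be the law of the output of $A$ on an input with law $\mu$. An adversary can simulate any smaller rate by thinning $S$. We write $y_{-v}$ for a vector $y$ with coordinate $v$ deleted. Given all other spins, a leaf spin has mean $\pm\eps$.

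We identify a law on $\{\pm1\}$ with its mean, or \emph{belief}. BP starts from the leaf spins and recursively applies the increasing function
\[
BP(z_1,\dots,z_d)=\tanh\Big(\sum_i\psi(z_i)\Big).
\]
On clean leaves it outputs $X^{(t)}=\EE[\sigma_R\mid\sigma_L]$. Let $X_i$ be the clean belief at the $i$th child of a vertex $u$, and let $\omega_i$ consist of the leaf spins and the part of $S$ below that child. By Bayes' rule,
\begin{equation}\label{eq:density}
\text{given $\sigma_u=\pm1$, the $\omega_i$ are independent, with density $1\pm\eps X_i$ relative to their unconditional law.}
\end{equation}

Let $q_t=\EE (X^{(t)})^2$. For $k\le t$ the Markov property gives $X^{(t)}=\EE[X^{(k)}\mid\sigma_L]$, where $X^{(k)}$ is computed from level $k$. Hence $\EE(X^{(k)}-X^{(t)})^2=q_k-q_t$, and $q_t$ decreases to a limit $q_\infty$.

An \emph{$\alpha$-noisy copy} of a vector of spins is obtained by multiplying its entries by independent signs of mean $\alpha$. Let $X^{(t,\alpha)}$ be the posterior mean of $\sigma_R$ given an $\alpha$-noisy copy of $\sigma_L$. We use three known results.

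\begin{fact}[\cite{KS66,BRZ95,EKPS00}]\label{fact:ks}
$q_\infty>0$ if and only if $d\eps^2>1$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{YP22}}]\label{fact:yp}
For $\alpha\in(0,1]$, $X^{(t,\alpha)}$ converges in law as $t\to\infty$ to a limit $X^{(\infty)}$ that does not depend on $\alpha$.
\end{fact}

\begin{fact}[\cite{Bla53}]\label{fact:blackwell}
Let $Y,Y'$ be finite-valued observations of a uniform sign $\sigma$, with posterior means $X,X'$. If $\EE(X'-u)_+\le\EE(X-u)_+$ for all real $u$, then a single Markov kernel maps $\{Y\mid\sigma\}$ to $\{Y'\mid\sigma\}$ for both values of $\sigma$.
\end{fact}

For $f:\{\pm1\}^{d^t}\to[-1,1]$ let $\partial_vf(y)=\frac12\big(f(y_{-v},1)-f(y_{-v},-1)\big)$. With $Y$ an $\alpha$-noisy copy of $\sigma_L$, define the correlation and the total influence
\[
\Cor_{\eps,\alpha}(f)=\EE[\sigma_Rf(Y)],\qquad \Inf_{\eps,\alpha}(f)=\sum_v\EE|\partial_vf(Y)| .
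\]
We omit $\alpha$ when it equals $1$.

\begin{definition}\label{def:erob}
Call $\eps$ \emph{good} if, for some $K<\infty$,
\[
\limsup_{t\to\infty}\ \max\big\{\Cor_\eps(f)\ :\ f:\{\pm1\}^{d^t}\to[-1,1],\ \Inf_\eps(f)\le K\big\}>0 .
\]
Let $\erob$ be the infimum of the good $\eps$, or $1$ if there are none.
\end{definition}

Since $\Cor_\eps(f)\le\sqrt{q_t}$, every good $\eps$ has $d\eps^2>1$. Once parts (a) and (b) of Theorem~\ref{thm:main} are proved, \eqref{eq:order} therefore gives
\begin{equation}\label{eq:criteria}
\big(d\eps^2>1\text{ and }\ropt>0\big)\ \Longrightarrow\ \erob\le\eps,\qquad\qquad \rer=0\ \Longrightarrow\ \erob\ge\eps .
\end{equation}
We use \eqref{eq:criteria} only to prove part (c) and the inequality $\erob<1$.

\section{$\rho$-semirandom Adversary}\label{sec:semi}

This section contains the algorithms. We first prove Theorem~\ref{thm:main}(a), then analyze recursive majority, and then BP.

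\subsection{Inference above the threshold}

An \emph{estimator} is a $\{\pm1\}$-valued function $M$ of the leaves and of private randomness. It is \emph{unsettled} if some corruption inside $S$ changes its value, with the private randomness held fixed.

\begin{lemma}\label{lem:finish}
Let $\alpha>0$, $\gamma<1$ and $T\ge1$. Suppose that for each depth $h$ divisible by $T$ there is an estimator that is unsettled with probability $O(\gamma^h)$ at rate $\rho$, and that on clean leaves satisfies $\EE[M\mid\sigma_R]=\alpha_h\sigma_R$ with $\alpha_h\ge\alpha$. Then some algorithm tolerates $\rho$.
\end{lemma}

\begin{proof}
Write $t=h+k$ with $T\mid h$ and $\sqrt t\le k<\sqrt t+T$. Label each vertex at depth $k$ by running the estimator independently in its subtree. On clean leaves the labels are an $\alpha_h$-noisy copy of level $k$. Output the corresponding posterior mean $\tilde X$ of the root, which BP computes.

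The clean labels are a randomized function of $\sigma_L$, and adding noise can only decrease the second moment of a posterior mean. So on clean leaves
\[
\EE(X^{(t)}-\tilde X)^2=q_t-\EE\tilde X^2\le q_t-\EE(X^{(k,\alpha)})^2,
\]
which tends to $0$ by Fact~\ref{fact:yp}. The adversary can alter a label with probability $O(d^k\gamma^h)\to0$.
\end{proof}

\begin{lemma}\label{lem:gate}
Suppose $\Cor_{\eps,\alpha}(F)\ge\alpha$ and $\Inf_{\eps,\alpha}(F)<1$ for some $\alpha\in(0,1)$, $T\ge1$ and $F:\{\pm1\}^{d^T}\to[-1,1]$. Then $\ropt>0$.
\end{lemma}

\begin{proof}
Replacing $F$ by its odd part preserves the correlation and does not increase the influence. After scaling down, we may assume that $F$ is odd and has correlation exactly $\alpha$.

Label the leaves by an $\alpha$-noisy copy of the input. Label a vertex $u$ at height $(j+1)T$ by $M_u=\sgn(F(M)-U_u)$. Here $M$ is the vector of labels of its descendants at height $jT$, and the $U_u$ are independent and uniform on $[-1,1]$. By induction, the clean labels at each height $jT$ are an $\alpha$-noisy copy of the spins there.

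Let $r_j$ be the probability that a label at height $jT$ is unsettled, so $r_0=\rho$. Negating all spins and all $U_u$ negates all labels, so this probability is the same given either spin of the vertex. The event that $M_v$ is unsettled is therefore independent of everything in the other subtrees of that height.

If $M_u$ is unsettled, then either two of its inputs are unsettled, or one input $v$ is unsettled and $U_u$ lies between $F(M_{-v},-1)$ and $F(M_{-v},1)$. Hence
\begin{equation}\label{eq:gate}
r_{j+1}\le r_j\big(\Inf_{\eps,\alpha}(F)+d^{2T}r_j\big).
\end{equation}
For small $\rho$ the $r_j$ decay geometrically, and Lemma~\ref{lem:finish} applies.
\end{proof}

The next two lemmas produce such a function $F$ whenever $\eps>\erob$.

\begin{lemma}\label{lem:sprinkle}
Let $\eps<\eps'<1$ and $\gamma=\frac{\eps(1+\eps')}{\eps'(1+\eps)}<1$. For every $f:\{\pm1\}^{d^t}\to[-1,1]$ there is $f':\{\pm1\}^{d^t}\to[-1,1]$ with
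\[
\Cor_{\eps'}(f')=\Cor_\eps(f),\qquad\Inf_{\eps'}(f')\le\gamma^t\Inf_\eps(f).
\]
\end{lemma}

\begin{proof}
Let $\sigma'$ be a broadcast process with parameter $\eps'$. Declare each edge open independently with probability $s=\eps/\eps'$, and let $C$ be the open cluster of the root. Put $\sigma=\sigma'$ on $C$. On each other open cluster let $\sigma$ be a fresh $\eps'$-broadcast, started from a uniform spin.

The pairs (state of an edge, product of $\sigma$ at its endpoints) are i.i.d.\ and independent of the root spin. They equal $(\text{open},\pm1)$ with probability $s\frac{1\pm\eps'}2$ and $(\text{closed},\pm1)$ with probability $\frac{1-s}2$. So $\sigma$ is an $\eps$-broadcast with the same root spin as $\sigma'$. Given $\sigma$, the edges are open independently, with probabilities $s\frac{1\pm\eps'}{1\pm\eps}\le\gamma$.

Let $f'(\sigma'_L)=\EE[f(\sigma_L)\mid\sigma_L']$, which has the stated correlation. Changing $\sigma'_v$ changes $\sigma_v$ if $v\in C$, and changes nothing otherwise. Thus
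\[
\EE|\partial_vf'(\sigma'_L)|\le\EE\big[\mathbf 1_{v\in C}\,|\partial_vf(\sigma_L)|\big]\le\gamma^t\,\EE|\partial_vf(\sigma_L)|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:noise}
Let $d\eps^2>1$ and $s,\alpha\in(0,1)$. For some $k$ there is a Markov kernel that maps an $\alpha$-noisy copy of a sample of $\mu_k^\pm$ to a sample of $\frac{1\pm s}2\mu_k^++\frac{1\mp s}2\mu_k^-$, for both choices of sign.
\end{lemma}

\begin{proof}
The two experiments have posterior means $X^{(k,\alpha)}$ and $sX^{(k)}$, both symmetric. By Fact~\ref{fact:blackwell} it suffices to find $k$ with
\begin{equation}\label{eq:cx}
\EE(sX^{(k)}-u)_+\le\EE(X^{(k,\alpha)}-u)_+\qquad\text{for all }u\ge0 .
\end{equation}
Let $m_k=\max X^{(k)}$, and let $m$ be the essential supremum of $X^{(\infty)}$, which is positive by Fact~\ref{fact:ks}. We have $m_0=1$ and $m_{k+1}=BP(m_k,\dots,m_k)$. Passing to the limit in \eqref{eq:density} shows that $X^{(\infty)}$ has the law of $BP(X_1,\dots,X_d)$, where $(X_i)$ has a positive density relative to i.i.d.\ copies of $X^{(\infty)}$. Hence $m=BP(m,\dots,m)$.

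In the coordinate $y=\artanh m$ this map is $y\mapsto d\,\psi(\tanh y)$, which fixes $0$ and is increasing and strictly concave on $[0,\infty)$. So it has only one positive fixed point, and $m_k\dn m$.

For large $k$ the left side of \eqref{eq:cx} therefore vanishes when $u\ge\sqrt s\,m$. On $[0,\sqrt s\,m]$ the two sides are $1$-Lipschitz in $u$, so by Fact~\ref{fact:yp} they converge uniformly to $\EE(sX^{(\infty)}-u)_+$ and $\EE(X^{(\infty)}-u)_+$. The first limit is strictly smaller than the second throughout this compact interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $\eps_0<\eps_1<\eps$ with $\eps_0$ good. By Lemma~\ref{lem:sprinkle}, there is $\alpha\in(0,1)$ for which we can find functions $f$ on trees of arbitrarily large depth $T$ with $\Cor_{\eps_1}(f)\ge\alpha$ and $\Inf_{\eps_1}(f)$ arbitrarily small. Apply Lemma~\ref{lem:noise} at parameter $\eps_1$, with $s=\eps_1/\eps$, to get $k$ and a kernel. Take $T>k$, and call the leaves below a vertex of height $k$ a \emph{block}.

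We transform the $\alpha$-noisy leaves of an $\eps$-broadcast of depth $T$ in two steps. First, for each edge other than those between heights $k$ and $k+1$, independently with probability $\frac{1-s}2$ we negate all leaves below it. This changes the parameter of those edges to $\eps_1$. Second, we apply the kernel independently to each block. This removes the noise and multiplies the parameter of the remaining edges by $s$. Jointly with the root, the result $Y$ is distributed as the clean leaves of an $\eps_1$-broadcast. Let $F$ be the conditional expectation of $f(Y)$ given the input. Then $\Cor_{\eps,\alpha}(F)\ge\alpha$.

An input coordinate $v$ in a block $B$ affects only $Y_B$. Given the rest $Y_{-B}$ of $Y$, each value $y_B$ of $Y_B$ has probability at least $(\frac{1-\eps_1}2)^{d^k}$. Therefore
\[
\EE|\partial_vF|\le\sum_{w\in B}\sum_{y_B}\EE|\partial_wf(Y_{-B},y_B)|\le\Big(\frac2{1-\eps_1}\Big)^{d^k}\sum_{w\in B}\EE|\partial_wf(Y)| .
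\]
So $\Inf_{\eps,\alpha}(F)\le d^k(\frac2{1-\eps_1})^{d^k}\Inf_{\eps_1}(f)$. As $k$ does not depend on $f$, we can make this less than $1$. Now apply Lemma~\ref{lem:gate}.
\end{proof}

\subsection{Recursive majority}\label{sec:majority}

Let $2m+1$ be the odd number in $\{d-1,d\}$, and let $g(\theta)$ be the mean of the majority of $2m+1$ independent signs of mean $\theta$. The total influence of this majority is
\[
g'(\theta)=(2m+1)\binom{2m}m4^{-m}(1-\theta^2)^m .
\]
Stirling's formula and the bound $1-g(\theta)\le\theta^{-1}\int_\theta^1\phi\, g'(\phi)\,d\phi$ give, for $0<\theta=O(\eps_d)$,
\begin{equation}\label{eq:g}
\log g'(\theta)=\frac d2(\eps_d^2-\theta^2)+O\Big(\frac{\log^2d}d\Big),\qquad 1-g(\theta)\le\frac{g'(\theta)}{d\theta}.
\end{equation}

\begin{proof}[Proof of the upper bounds on $\erob$ in Theorem~\ref{thm:main}]
We use Lemma~\ref{lem:gate} and \eqref{eq:criteria}. For any $d\ge2$, let $F$ be the majority of three leaves of the depth-$2$ tree and let $\alpha=0.9$. At $\eps=1$ the correlation is $0.9855$ and the influence is $0.285$. By continuity the lemma applies for $\eps$ near $1$, so $\erob<1$.

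For large $d$, take $\eps=\eps_d+\frac2d$, $\theta=\eps_d+\frac1{2d}$ and $\alpha=\theta/\eps$. Let $F$ be the majority of $2m+1$ children. By \eqref{eq:g} its influence is $g'(\theta)=e^{-(1/2+o(1))\eps_d}<1$. Its correlation is $g(\theta)\ge1-\frac1{d\theta}\ge1-\frac3{2d\eps}=\alpha$. So $\erob\le\eps_d+2/d$.
\end{proof}

\begin{lemma}\label{lem:majority}
If $d\eps^2-\log(2d/\pi)\to c>0$ and $0<x<\chi(c)$, then $\ropt\ge x/(d\eps)$ for large $d$.
\end{lemma}

\begin{proof}
Put $\rho=x/(d\eps)$. Label each internal vertex by the majority of the labels of its first $2m+1$ children. Let $M^\dn$ and $M^\up$ be the labels obtained when $S$ is overwritten with $-1$ and with $+1$. Write $a_h-r_h$ and $a_h+r_h$ for their means at height $h$, given that the parent has spin $+1$.

By monotonicity and symmetry, $r_h$ is the probability that a label at height $h$ is unsettled. For $u$ at height $h+1$, the mean of $M_u^\dn$ is $g(a_h-r_h)$ given $\sigma_u=1$ and $-g(a_h+r_h)$ given $\sigma_u=-1$. So $(a_0,r_0)=((1-\rho)\eps,\rho)$ and
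\[
a_{h+1}=\frac\eps2\big(g(a_h+r_h)+g(a_h-r_h)\big),\qquad r_{h+1}=\frac12\big(g(a_h+r_h)-g(a_h-r_h)\big).
\]
Fix $\eta>0$ and $\gamma<1$ with $e^{\eta-c/2}\frac{\sinh x}{x}<\gamma$, and put $\underline a=\eps-\eta/(d\eps)$. By \eqref{eq:g}, $g'(\eps+\frac w{d\eps})=(1+o(1))e^{-c/2-w}$ uniformly for bounded $w$. Thus if $(a_h,r_h)\in[\underline a,\eps]\times[0,\rho]$ and $d$ is large,
\[
r_{h+1}\le(1+o(1))\,e^{\eta-c/2}\,\frac{\sinh(d\eps r_h)}{d\eps}\le\gamma r_h,\qquad \eps\ge a_{h+1}\ge\eps g(\underline a-\rho)=\eps-O(1/d)\ge\underline a .
\]
This rectangle is therefore invariant, and it contains $(a_0,r_0)$, so $r_h\le\gamma^h$. The clean labels follow the same recursion started from $(\eps,0)$, so their correlation with the spins is at least $\underline a/\eps$. Lemma~\ref{lem:finish} applies.
\end{proof}

\subsection{Belief propagation: small-$\eps$ case}\label{sec:small}

Let $Z^\dn$ and $Z^\up$ be the BP beliefs when $S$ is overwritten with $-1$ and with $+1$. The clean belief $X$ and every corrupted belief lie between them. Let $\Delta_h=\EE(X-Z^\dn)=\frac12\EE(Z^\up-Z^\dn)$ at height $h$. Then $\Delta_0=\rho$, and BP tolerates $\rho$ if and only if $\Delta_h\to0$. The next lemma gives the asymptotics of one step.

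\begin{lemma}\label{lem:onestep}
Let $d\to\infty$ with $\lambda\to\infty$ and $\lambda=O(\log d)$, and put $\Gamma=\sqrt{\pi d/2}\,e^{-\lambda/2}$. In the setting of \eqref{eq:density}, let $Z_i=Z(\omega_i)\in[-1,X_i]$ and suppose $x:=d\eps\,\EE(X_i-Z_i)\le\lambda^{1/3}$. Then
\[
d\eps\,\EE\big[BP(X_1,\dots,X_d)-BP(Z_1,\dots,Z_d)\big]=(1+o(1))\,\Gamma\sinh x ,
\]
uniformly in $\rho$, in the function $Z$, and in the height $h$ of the children.
\end{lemma}

\begin{proof}
We may assume $x>0$. Put $H=\sum_i\psi(X_i)$, $D_i=\psi(X_i)-\psi(Z_i)\in[0,2\beta]$ and $D=\sum_iD_i$. Let $\zeta=\EE\sqrt{1-\eps^2X_i^2}$. Let $Q$ make the $\omega_i$ independent, with density $\zeta^{-1}\sqrt{1-\eps^2X_i^2}=1+O(\eps^2)$ relative to their unconditional law. By \eqref{eq:density}, the true joint law has density $\zeta^d\cosh H$ relative to $Q$. Hence
\begin{equation}\label{eq:tilt}
\EE[\tanh H-\tanh(H-D)]=\zeta^d\,\EE_Q\frac{\sinh D}{\cosh(H-D)} .
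\end{equation}
In the same way, $1-q_{h+1}=\zeta^d\,\EE_Q\sech H\le\zeta^d\le e^{-\lambda q_h/2}$. By induction from $q_0=1$, this gives $1-q_h\le e^{-\lambda/4}\le\frac12$ for all $h$. Since $\zeta=1-\eps^2q_h/2+O(\eps^4)$, we get $\zeta^d=(1+o(1))e^{-\lambda/2}$.

Let $\Theta(D,H)=\frac{\sinh D}{D}\sech(H-D)$. Its logarithm is $2$-Lipschitz in $D$ and $1$-Lipschitz in $H$. Let $D',H'$ be the sums with $i=1$ omitted. As $d\,\EE_QD_1=(1+O(\eps^2))x$, the last expectation in \eqref{eq:tilt} is
\[
d\,\EE_Q[D_1\Theta(D,H)]=(1+O(\eps))\,x\,\EE_Q\Theta(D',H').
\]

We now replace $D'$ by $x$. From $e^{\pm4D_i}=1+(\pm4+O(\eps))D_i$ and independence, $\EE_Q\cosh(4(D'-x))\le1+O(\eps x)$. Also $(e^{2r}-1)^2\le2(\cosh4r-1)$ for $r\ge0$. Therefore
\[
\EE_Q|\Theta(D',H')-\Theta(x,H')|\le\frac{\sinh x}x\,\EE_Q\big(e^{2|D'-x|}-1\big)=\frac{\sinh x}x\,O(\sqrt{\eps x})=\frac{\sinh x}x\,o(\lambda^{-1/2}).
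\]

Under $Q$, $H'$ is a sum of i.i.d.\ symmetric variables bounded by $\beta$, with total variance $(1+o(1))\lambda$. By the Berry--Esseen theorem its distribution function is within $O(\beta/\sqrt\lambda)$ of that of the Gaussian with the same variance. The function $\sech$ has total variation $2$ and integral $\pi$, and $x=o(\sqrt\lambda)$. So $\EE_Q\sech(H'-x)=(1+o(1))\pi/\sqrt{2\pi\lambda}$. Multiplying these estimates and using $d\eps/\sqrt\lambda=\sqrt d$ proves the lemma.
\end{proof}

When $d\eps\rho$ is large we treat the first level separately.

\begin{lemma}\label{lem:base}
If $\theta=(1-\rho)\eps-\rho>0$, then $\Delta_1\le6e^{-d\theta^2/2}/(\theta\sqrt d)$.
\end{lemma}

\begin{proof}
Let $u$ have height $1$. By symmetry, $\EE[X-Z^\dn\mid\sigma_u=-1]\le\EE[1+X\mid\sigma_u=-1]=\EE[1-X\mid\sigma_u=1]$. Hence $\Delta_1\le\EE[1-Z^\dn\mid\sigma_u=1]$.

Given $\sigma_u=1$ we have $Z^\dn=\tanh(\beta N)$, where $N$ is a sum of $d$ independent signs of mean $\theta$. With $b=\artanh\theta\le\beta$,
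\[
1-\tanh(\beta n)\le2\min\{1,e^{-2bn}\},\qquad\PP(N=n)\le d^{-1/2}(1-\theta^2)^{d/2}e^{bn}.
\]
Multiply these and use $\sum_{n\in\mathbb Z}e^{-b|n|}\le1+2/b\le3/\theta$.
\end{proof}

\subsection{Belief propagation: large-$\eps$ case}\label{sec:large}

When $\lambda$ is much larger than $\log d$, a cruder contraction suffices. Measuring the error through $\psi$ removes the dependence on $1-\eps$ in \cite{HL24}.

\begin{lemma}\label{lem:large}
Let $\theta=\min\{(1-\rho)\eps-\rho,\ \eps/2\}$. If $\theta>0$ and $(d-1)\theta^2\ge8\log(4d)$, then BP tolerates $\rho$.
\end{lemma}

\begin{proof}
The messages $W=\psi(Z)/\beta\in[-1,1]$ satisfy $W_u=G(\sum_iW_{i})$, where $i$ runs over the children of $u$ and $G(s)=\psi(\tanh\beta s)/\beta$. Put $b(s)=\min\{1,e^{2\beta(1-s)}\}$. Then
\[
G'(s)=\frac{\sinh2\beta}{\cosh2\beta+\cosh2\beta s}\le b(s),\qquad 1-G(s)\le\min\Big\{2,\frac{\sinh2\beta}{\beta}e^{-2\beta s}\Big\}\le2b(s).
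\]
We show by induction on the height that $W^\dn$ has mean at least $\theta$ when the parent has spin $+1$. This holds at the leaves. Assume it for the children of $u$, and let $N_i=\sum_{j\ne i}W_j^\dn$. Given $\sigma_u=1$, Hoeffding's inequality gives $N_i\ge(d-1)\theta/2$ except with probability $e^{-(d-1)\theta^2/8}$. Since $(d-1)\theta\ge8$ and $\beta\ge\theta$,
\[
\EE[b(N_i-1)\mid\sigma_u=1]\le e^{-(d-1)\theta^2/8}+e^{-\beta((d-1)\theta-4)}\le\frac1{2d}.
\]
So $\EE[W_u^\dn\mid\sigma_u=1]\ge1-1/d$. Given that the parent of $u$ has spin $+1$, the mean of $W_u^\dn$ is then at least $\eps-1/d\ge\theta$. This completes the induction.

Raising the inputs one at a time gives $W_u^\up-W_u^\dn\le\sum_i(W_i^\up-W_i^\dn)\,b(N_i-1)$. The two factors in each term are independent given $\sigma_u$. By symmetry, conditioning on $\sigma_u$ does not change the mean of $W_u^\up-W_u^\dn$ or of $W_i^\up-W_i^\dn$. So $\EE(W^\up-W^\dn)$ at least halves at each level. Finally, $Z_u^\up-Z_u^\dn\le\beta\sum_i(W_i^\up-W_i^\dn)$.
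\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Put $x_h=d\eps\Delta_h$, so that $x_0=d\eps\rho$.

(a) Here $\Gamma\to e^{-c/2}$ and $d\eps\sim\sqrt{d\log d}$. If $x_0<\chi(c)$ is fixed, Lemma~\ref{lem:onestep} shows that $x_h$ decays geometrically for large $d$, because $\frac{\sinh x}x$ is increasing. For the converse, we always have
\[
x_{h+1}\ge(1-o(1))\,\Gamma\sinh\big(\min\{x_h,\lambda^{1/3}\}\big).
\]
Indeed, if $x_h>\lambda^{1/3}$ we apply the lemma to the convex combination of $X_i$ and $Z_i^\dn$ that has $x=\lambda^{1/3}$, and use monotonicity. Suppose that $x_0>\chi(c)$ is fixed, or that $c<0$ and $x_0>0$ is arbitrary. Then for large $d$ the sequence $x_h$ grows geometrically until it exceeds $\lambda^{1/3}$, and it stays above that value. So $\Delta_h\not\to0$.

(b) Fix $\eta\in(0,\frac12)$ and let $\rho=(1-\eta)\frac{\eps-\eps_d}{1+\eps}$. Then $\theta:=(1-\rho)\eps-\rho=(1-\eta)\eps_d+\eta\eps\ge\eta\eps$. Passing to subsequences, we may assume that $\lambda/\log d\to\infty$ or that $\lambda=O(\log d)$. In the first case Lemma~\ref{lem:large} applies. In the second, $d(\theta^2-\eps_d^2)\ge\eta^2d(\eps^2-\eps_d^2)\to\infty$, so Lemma~\ref{lem:base} gives $x_1\le6\eta^{-1}\sqrt d\,e^{-d\theta^2/2}\to0$. Since also $\Gamma\to0$, Lemma~\ref{lem:onestep} gives $x_{h+1}\le x_h/2$ for all $h\ge1$ once $d$ is large.
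\end{proof}

\section{$(c,k)$-spread Adversary}\label{sec:spread}

A \emph{$(c,k)$-spread adversary} sees $\sigma_L$ and may flip any $c$ leaves in each subtree of height $k$, possibly using randomness. Hopkins and Li give an algorithm for this model when $d\eps^2$ exceeds the KS threshold by a logarithmic factor. Its threshold is again $\erob$.

\begin{theorem}\label{thm:spread}
If $\eps>\erob$, then for every $c$ there are $k$ and an algorithm whose expected total variation error tends to $0$, uniformly over $(c,k)$-spread adversaries. If $\eps<\erob$, then there is $c$ such that, for every $k$, $(c,k)$-spread adversaries can erase the root.
\end{theorem}

\begin{proof}
For $\eps>\erob$, take the labels and the rate $\rho$ from the proof of Lemma~\ref{lem:gate}. If some set of at most $c$ flips changes a label at height $jT$, that set lies in $S$ with probability at least $\rho^c$. So such a set exists with probability at most $\rho^{-c}r_j$. Choose $j$ so that this is at most $\rho$, and let $k=jT$. From height $k$ upward, the proofs of \eqref{eq:gate} and Lemma~\ref{lem:finish} apply unchanged, with ``unsettled'' now referring to spread corruptions.

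For $\eps<\erob$, take $\gamma$ from Theorem~\ref{thm:main}(b) and $c$ with $d\gamma^{c+1}<1$. The spread adversary samples $S$ at rate $\gamma^t$ and runs $A_t$, unless $S$ has more than $c$ leaves in some subtree of height $k$. This exception has probability at most $d^t(d^k\gamma^t)^{c+1}\to0$.
\end{proof}

\section{Information-theoretic Lower Bounds}\label{sec:lower}

The adversary does not see the root. We first show that we may nevertheless design a separate strategy for each root spin.

\begin{lemma}\label{lem:oblivious}
Let $A^+,A^-$ be $\rho$-semirandom adversaries at depth $h$ with $d_{TV}(A^+\mu_h^+,A^-\mu_h^-)\le\eta$. At depth $t=h+k$ there is a $\rho$-semirandom adversary $A$ with
\[
d_{TV}(A\mu_t^+,A\mu_t^-)\le\sqrt{q_k-q_t}+2d^k\eta .
\]
In particular, if $\eta=0$ for a single $h$, then $\rer\le\rho$.
\end{lemma}

\begin{proof}
Without looking at $S$, the adversary samples spins $\tilde\sigma$ for level $k$ from their conditional law given $\sigma_L$. It then runs $A^{\tilde\sigma_u}$ below each vertex $u$ of that level. Call the output $Y$. The pair $(\tilde\sigma,\sigma_L)$ has the law of levels $k$ and $t$ of the broadcast process. So the law of $Y$ given $\tilde\sigma$ is within $d^k\eta$ of $(A^+\mu_h^+)^{\otimes d^k}$, whatever $\tilde\sigma$ is. For $|f|\le1$,
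\[
\EE[\sigma_Rf(Y)]=\EE[X^{(t)}(\sigma_L)f(Y)]\le\sqrt{q_k-q_t}+\EE[X^{(k)}(\tilde\sigma)f(Y)]\le\sqrt{q_k-q_t}+2d^k\eta .
\]
The maximum of the left side over $f$ is the distance in question.
\end{proof}

For example, let $h=1$ and let $A^\pm$ write $\mp1$ on $S$. The output is uniform when $(1-\rho)\eps=\rho$, so
\begin{equation}\label{eq:trivial}
\rer\le\frac\eps{1+\eps}.
\end{equation}

\subsection{Erasure below the threshold}

\begin{lemma}\label{lem:minimax}
Let $h\ge1$ and $\rho\in(0,1)$. Suppose every $f:\{\pm1\}^{d^h}\to[-1,1]$ with $\Inf_\eps(f)\le\frac2{(1-\eps)\rho}$ has $\Cor_\eps(f)\le\eta$. Then some $\rho$-semirandom adversary satisfies $d_{TV}(A\mu_h^+,\mu_h^-)\le\eta$.
\end{lemma}

\begin{proof}
Let $f_S(y)$ be the minimum of $f$ over the vectors that agree with $y$ outside $S$, and let $S_r$ be a random set of rate $r$. Randomized adversaries form a polytope, so the minimax theorem gives
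\[
\min_Ad_{TV}(A\mu_h^+,\mu_h^-)=\max_{|f|\le1}\ \tfrac12\big(\EE_{\mu_h^+}\EE_{S_\rho}f_{S_\rho}-\EE_{\mu_h^-}f\big).
\]
Take a maximizing $f$ and put $\bar f=\frac1\rho\int_0^\rho\EE_{S_r}f_{S_r}\,dr$. Pointwise $\EE_{S_\rho}f_{S_\rho}\le\bar f\le f$, so the maximum is at most $\Cor_\eps(\bar f)$. It remains to bound the influence of $\bar f$.

The function $f_{S\cup\{v\}}$ is the minimum of $f_{S\setminus\{v\}}$ over the two values of coordinate $v$. Given the other leaves, each value has probability at least $\frac{1-\eps}2$. Also $\partial_vf_S=0$ if $v\in S$. By Russo's formula,
\[
-\frac{d}{dr}\,\EE f_{S_r}(\sigma_L)=\sum_v\EE\big[f_{S_r\setminus\{v\}}(\sigma_L)-f_{S_r\cup\{v\}}(\sigma_L)\big]\ge(1-\eps)\,\EE_{S_r}\Inf_\eps(f_{S_r}).
\]
The left side has integral at most $2$ over $[0,\rho]$. Since $\Inf_\eps$ is convex, $\Inf_\eps(\bar f)\le\frac2{(1-\eps)\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
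Choose $\eps'\in(\eps,\erob)$ and let $\gamma$ be as in Lemma~\ref{lem:sprinkle}. That lemma turns a function at depth $h$ with $\Inf_\eps\le\frac2{1-\eps}\gamma^{-h}$ into one with $\Inf_{\eps'}\le\frac2{1-\eps}$ and the same correlation. As $\eps'$ is not good, this correlation is at most some $\eta_h\to0$. So Lemma~\ref{lem:minimax} applies with $\rho=\gamma^h$ and $\eta=\eta_h$.

Now use Lemma~\ref{lem:oblivious}, with $A^-$ doing nothing. Let $k=k(t)\le t/2$ tend to infinity so slowly that $d^k\sup_{h\ge t/2}\eta_h\to0$. The resulting adversaries erase the root, and their rate is at most $(\sqrt\gamma)^t$.
\end{proof}

\subsection{Explicit adversaries from flows}\label{sec:flows}

\begin{definition}
An \emph{erasing flow} of depth $h$ is a continuous, piecewise $C^1$ path $(\nu_\tau)_{0\le\tau\le\tau_1}$ of laws on $\{\pm1\}^{d^h}$ that starts at $\mu_h^+$ and ends at a law invariant under $y\mapsto-y$. It comes with fluxes $\Phi_v(y_{-v})$ and a speed $V$, bounded and piecewise continuous in $\tau$, such that
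\begin{equation}\label{eq:flow}
\dot\nu(y)=\frac12\sum_vy_v\Phi_v(y_{-v}),\qquad|\Phi_v(y_{-v})|\le V\nu(y_{-v}),\qquad\big|\EE_\nu[y_v\mid y_{-v}]\big|\le\eps .
\end{equation}
Here $\nu(y_{-v})$ is a marginal probability, and a dot is a derivative in $\tau$. The \emph{length} of the flow is $\int_0^{\tau_1}V\,d\tau$.
\end{definition}

Let $P_\phi(z)=\prod_j\frac{1+\phi z_j}2$, for a sign vector $z$ of any length. We have
\begin{equation}\label{eq:product}
\partial_\phi P_\phi(z)=\frac12\sum_jz_jP_\phi(z_{-j}).
\end{equation}
So $\nu_\tau=P_{\eps-\tau}$, $0\le\tau\le\eps$, is an erasing flow of depth $1$ and length $\eps$.

\begin{lemma}\label{lem:clock}
If there is an erasing flow of length $\ell$, then $\rer\le\ell/(1-\eps)$.
\end{lemma}

\begin{proof}
By the last condition in \eqref{eq:flow}, $\nu$ has full support and $\nu(y)\ge\frac{1-\eps}2\nu(y_{-v})$. Consider the Markov chain $(Y_\tau)$ that in state $y$ flips coordinate $v$ at rate
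\[
\frac{(-y_v\Phi_v(y_{-v}))_+}{2\nu(y)}\le\frac V{1-\eps}.
\]
The first condition in \eqref{eq:flow} says that $\nu_\tau$ solves its forward equation. So $Y_0\sim\mu_h^+$ gives $Y_{\tau_1}\sim\nu_{\tau_1}$.

Realize the chain by thinning independent Poisson clocks of intensity $V/(1-\eps)$, one for each coordinate. The set $S$ of coordinates whose clock rings is independent of $Y_0$. It contains each coordinate independently with probability $1-e^{-\ell/(1-\eps)}\le\ell/(1-\eps)$, and only coordinates in $S$ change. Let $A^+$ sample $Y_{\tau_1}$ from its conditional law given $(Y_0,S)$, and let $A^-(y)=-A^+(-y)$. Then $A^+\mu_h^+=\nu_{\tau_1}=A^-\mu_h^-$, and Lemma~\ref{lem:oblivious} applies.
\end{proof}

The main step pushes a flow down by one level. Define
\[
\kappa(\theta)=\frac1{1-\eps}\sqrt{\frac\pi{2(d-1)}}\,(1-\theta^2)^{-(d-1)/2}.
\]
For $\theta=O(\eps_d)$,
\begin{equation}\label{eq:kappa}
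\log\kappa(\theta)=\frac d2(\theta^2-\eps_d^2)-\log(1-\eps)+O\Big(\frac{\log^2d}d\Big).
\end{equation}

\begin{lemma}\label{lem:lift}
Take an erasing flow of depth $h$ and speed $V$. Let $\theta:[0,\tau_1]\to(0,\eps]$ be continuous and piecewise $C^1$ with $\theta(0)=\eps$. Then there is an erasing flow of depth $h+1$ with speed
\[
V'=\min\Big\{|\dot\theta|+\kappa(\theta)V,\ \Big(1+\frac1{d\theta^2}\Big)\sqrt{\dot\theta^2+\kappa(\theta)^2V^2}\Big\}.
\]
\end{lemma}

\begin{proof}
To sample $y'\sim\nu'_\tau$, sample $y\sim\nu_\tau$ and give the children of each vertex $u$ independent spins of mean $\theta(\tau)y_u$. This path starts at $\mu_{h+1}^+$ and ends at a symmetric law. Its conditional means are at most $\theta\le\eps$ in absolute value.

Fix a child $v$ of $u$ and a configuration $y'_{-v}$. Let $z\in\{\pm1\}^{d-1}$ be the spins of the siblings of $v$. For each $y_{-u}$, let $\varpi(y_{-u})$ be the joint probability of $y_{-u}$ and of the entries of $y'$ that are not below $u$. Put
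\[
a=\EE_\nu[y_u\mid y_{-u}]\in[-\eps,\eps],\qquad p_\pm=\frac{1\pm a}2P_{\pm\theta}(z),\qquad J(z)=\frac12\int_{-\theta}^\theta P_\phi(z)\,d\phi .
\]
Then
\begin{equation}\label{eq:liftlaw}
\nu'(y')=\frac12\sum_{y_{-u}}\varpi(y_{-u})\big[(p_++p_-)+\theta y'_v(p_+-p_-)\big].
\end{equation}
Integrating \eqref{eq:product} gives $\frac12(P_\theta-P_{-\theta})(w)=\frac12\sum_jw_jJ(w_{-j})$ for $w\in\{\pm1\}^d$. Now differentiate $\nu'(y')=\sum_y\nu(y)\prod_uP_{\theta y_u}(y'_{\mathrm{children}(u)})$. Use this identity on the terms containing $\dot\nu$, and \eqref{eq:product} on the terms containing $\dot\theta$. The result is $\dot\nu'(y')=\frac12\sum_vy'_v\Phi'_v(y'_{-v})$, where
\begin{equation}\label{eq:liftflux}
\Phi'_v(y'_{-v})=\sum_{y_{-u}}\varpi(y_{-u})\Big[\frac{\Phi_u(y_{-u})}{\nu(y_{-u})}J(z)+\dot\theta\,(p_+-p_-)\Big].
\end{equation}
As $\nu'(y'_{-v})=\sum\varpi\,(p_++p_-)$, it suffices to prove
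\begin{equation}\label{eq:goal}
VJ+|\dot\theta|\,|p_+-p_-|\le V'(p_++p_-).
\end{equation}

Let $n=d-1$, $s=|\sum_jz_j|$, $b=\artanh\theta$ and $p_0=2^{-n}(1-\theta^2)^{n/2}$. Then
\begin{equation}\label{eq:J}
J=2^{-n}\int_0^\theta(1-\phi^2)^{n/2}\cosh(s\artanh\phi)\,d\phi,\qquad p_++p_-\ge p_0(\cosh sb-\eps\sinh sb).
\end{equation}
In particular $p_++p_-\ge(1-\eps)p_0\cosh sb$. Also $2\sqrt{p_+p_-}=p_0\sqrt{1-a^2}\ge(1-\eps)p_0$. Since $I:=\int_0^1(1-\phi^2)^{n/2}d\phi\le\sqrt{\pi/(2n)}$, we get $J\le\kappa(\theta)(p_++p_-)$. This proves \eqref{eq:goal} for the first expression in $V'$.

For the second, convexity gives $\artanh\phi\le b\phi/\theta$ on $[0,\theta]$. By the power series of $\cosh$, it follows that $\cosh(s\artanh\phi)\le1+(\phi/\theta)^2\cosh sb$. Using $\int_0^1\phi^2(1-\phi^2)^{n/2}d\phi=I/(d+2)$, we obtain
\[
J\le\kappa(\theta)\Big(2\sqrt{p_+p_-}+\frac{p_++p_-}{d\theta^2}\Big).
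\]
Now \eqref{eq:goal} follows from Cauchy--Schwarz and $(p_+-p_-)^2+4p_+p_-=(p_++p_-)^2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(c)]
With $\theta\equiv\eps$, each level multiplies the length by at most $\kappa(\eps)$. If $\kappa(\eps)<1$, then Lemma~\ref{lem:clock} gives $\rer=0$, and $\erob\ge\eps$ by \eqref{eq:criteria}. For $\eps=\eps_d-2/d$ and large $d$, \eqref{eq:kappa} gives $\log\kappa(\eps)=-(1+o(1))\eps_d<0$. The bound $d\erob^2\ge1.02$ uses the same flows, estimated more carefully in Lemma~\ref{lem:alld}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bounds on $\ropt$ are Lemma~\ref{lem:majority} and Theorem~\ref{thm:bp}(b). By \eqref{eq:order} it remains to bound $\rer$ from above.

(a) Fix $\eta>0$ and let $\Lambda=e^{c/2+\eta}$. For large $d$, \eqref{eq:kappa} shows that
\[
\kappa(\theta)\le\Lambda e^{-w}\quad\text{and}\quad1+\frac1{d\theta^2}\le e^\eta\qquad\text{whenever }\theta=\eps-\frac w{d\eps},\quad0\le w\le\lambda^{1/3}.
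\]
Take an erasing flow of length $x/(d\eps)$ with $x\le\lambda$. Let $\xi(\tau)=\Lambda d\eps\int_\tau^{\tau_1}V$, which decreases from $\Xi=\Lambda x$ to $0$. Apply Lemma~\ref{lem:lift} with
\[
w(\tau)=\tfrac12\log\big(1+\Xi^2-\xi(\tau)^2\big).
\]
This is allowed, since $w(0)=0$ and $0\le w=O(\log\lambda)$. We get
\[
d\eps\,V'\le e^\eta\sqrt{\dot w^2+e^{-2w}\dot\xi^2}=e^\eta\,\frac{\sqrt{1+\Xi^2}\ |\dot\xi|}{1+\Xi^2-\xi^2}.
\]
The integral of the last fraction is $\artanh(\Xi/\sqrt{1+\Xi^2})=\arsinh\Xi$. So the new flow has length at most $x'/(d\eps)$, where $x'=e^\eta\arsinh(\Lambda x)$.

Start from the flow of depth $1$, which has $x=\lambda$. The map $x\mapsto x'$ is increasing and concave. For large $d$ its iterates from $\lambda$ decrease to its largest fixed point, which is $e^\eta\chi(c+4\eta)$. By Lemma~\ref{lem:clock},
\[
\rer\le\frac{e^\eta\,\chi(c+4\eta)}{(1-\eps)\,d\eps}.
\]
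Since $d\eps\sim\sqrt{d\log d}$ and $\chi$ is continuous, letting $\eta\to0$ proves (a).

(b) Along a subsequence where $\eps$ is bounded away from $0$, \eqref{eq:trivial} suffices. So assume $\eps\to0$. Fix $K>0$ and define $\theta_0>0$ by $\theta_0^2=\eps_d^2-K/d$. By \eqref{eq:kappa}, $\kappa(\theta_0)\to e^{-K/2}$.

Given an erasing flow of length $\ell$, first hold it still while $\theta$ decreases from $\eps$ to $\theta_0$, and then run it with $\theta=\theta_0$. By Lemma~\ref{lem:lift} the new length is at most $(\eps-\theta_0)+\kappa(\theta_0)\ell$. Iterating and applying Lemma~\ref{lem:clock},
\[
\rer\le\frac{\eps-\theta_0}{(1-\eps)(1-\kappa(\theta_0))}.
\]
Since $d(\eps^2-\eps_d^2)\to\infty$, we have $\eps_d-\theta_0\le K/(d\eps_d)=o(\eps-\eps_d)$. Letting $K\to\infty$ proves (b).
\end{proof}

\appendix

\section{Deferred Proofs}

\begin{lemma}\label{lem:alld}
If $d\ge2$ and $d\eps^2=1.02$, then $\rer=0$.
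\end{lemma}

\begin{proof}
We iterate the construction of Lemma~\ref{lem:lift} with $\theta\equiv\eps$ and show that the lengths tend to $0$. For $d\ge3$ it suffices, by \eqref{eq:goal}, to show that $\gamma:=\max_{z,\,|a|\le\eps}J/(p_++p_-)<1$.

\emph{Case $d\ge4$.} Substitute $\phi=\tanh y$ in \eqref{eq:J}. The integrand becomes the product of the decreasing function $\sech^{d+1}y$ and the increasing function $\cosh sy$ on $[0,\beta]$. For $s\ge1$, Chebyshev's integral inequality and \eqref{eq:J} give
\[
J\le2^{-n}\,\frac{\sinh s\beta}{s\beta}\int_0^\eps(1-\phi^2)^{n/2}d\phi,\qquad p_++p_-\ge p_0\,\frac{\cosh((s-1)\beta)}{\cosh\beta}.
\]
Moreover,
\[
\frac{\sinh s\beta}{\cosh((s-1)\beta)}=\sinh\beta+\cosh\beta\tanh((s-1)\beta)\le s\sinh\beta,\qquad\frac{\sinh\beta\cosh\beta}\beta\le\frac1{1-\eps^2}.
\]
Hence
\[
\frac{J}{p_++p_-}\le(1-\eps^2)^{-(d+1)/2}\int_0^\eps(1-\phi^2)^{(d-1)/2}d\phi ,
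\]
and for $s=0$ this is immediate from \eqref{eq:J}. For $d=4$ the integral is at most $\eps-\eps^3/3$, which gives $\gamma<0.97$. For $d\ge5$ we have $\gamma\le\eps(1-\eps^2)^{-(d+1)/2}$. With $\eps^2=1.02/d$ this bound decreases in $d$, and it is less than $0.9$ at $d=5$.

\emph{Case $d=3$.} For both $s=0$ and $s=2$ we have $4J\le\eps+\eps^3/3$ and $4(p_++p_-)\ge1-\eps^2$. With $\eps^2=0.34$ this gives $\gamma<0.99$.

\emph{Case $d=2$.} Here we compare the flux with a weighted marginal,
\[
\hat\nu(y_{-u})=\nu(y_{-u})-\tfrac12\big|\nu(y_{-u},1)-\nu(y_{-u},-1)\big|=\nu(y_{-u})\big(1-\tfrac{|a|}2\big).
\]
We have $z\in\{\pm1\}$, $J=\eps/2$, $p_++p_-=\frac12(1+\eps az)$ and $|p_+-p_-|=\frac12(\eps+az)$. Also $\eps\le1-\eps^2/2$. By \eqref{eq:liftlaw} and the triangle inequality,
\[
\hat\nu'(y'_{-v})\ge\frac12\sum\varpi\,\Big(1-\frac{\eps^2}2+\frac{\eps az}2\Big)\ge\frac{1-\eps^2/2}2\sum\varpi\,\Big(1-\frac{|a|}2\Big).
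\]
If $|\Phi_u|\le V\hat\nu$ everywhere, then \eqref{eq:liftflux} gives
\[
|\Phi'_v|\le\frac{\eps V}2\sum\varpi\,\Big(1-\frac{|a|}2\Big)\le\frac{\eps}{1-\eps^2/2}\,V\hat\nu'\le0.96\,V\hat\nu' .
\]
The flow of depth $1$ satisfies $|\Phi_u|\le2\hat\nu$, and $\hat\nu\le\nu$ at every depth. So the lengths decay geometrically.
\end{proof}

\begin{thebibliography}{HHMRS26}

\bibitem[Bla53]{Bla53} D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.} 24, 1953.

\bibitem[BRZ95]{BRZ95} P.~M. Bleher, J.~Ruiz, and V.~A. Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.} 79, 1995.

\bibitem[EKPS00]{EKPS00} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.

\bibitem[HHMRS26]{HHMRS26} S.~B. Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman, and D.~Steurer. Optimal robust community detection. arXiv:2611.25157, 2026.

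\bibitem[HL24]{HL24} S.~B. Hopkins and A.~Li. Adversarially-robust inference on trees via belief propagation. \emph{COLT}, PMLR 247:2389--2417, 2024. arXiv:2404.00768.

\bibitem[HS73]{HS73} P.~J. Huber and V.~Strassen. Minimax tests and the Neyman--Pearson lemma for capacities. \emph{Ann. Statist.} 1, 1973.

\bibitem[JKLM19]{JKLM19} V.~Jain, F.~Koehler, J.~Liu, and E.~Mossel. Accuracy-memory tradeoffs and phase transitions in belief propagation. \emph{COLT}, 2019. arXiv:1905.10031.

\bibitem[JM04]{JM04} S.~Janson and E.~Mossel. Robust reconstruction on trees is determined by the second eigenvalue. \emph{Ann. Probab.} 32, 2004.

\bibitem[KS66]{KS66} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.

\bibitem[Maa11]{Maa11} J.~Maas. Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} 261, 2011.

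\bibitem[MNS16]{MNS16} E.~Mossel, J.~Neeman, and A.~Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.} 26, 2016.

\bibitem[Mos98]{Mos98} E.~Mossel. Recursive reconstruction on periodic trees. \emph{Random Structures Algorithms} 13, 1998.

\bibitem[MPW16]{MPW16} A.~Moitra, W.~Perry, and A.~S. Wein. How robust are reconstruction thresholds for community detection? \emph{STOC}, 2016. arXiv:1511.01473.

\bibitem[YP22]{YP22} Q.~Yu and Y.~Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242, 2022. Also in \emph{IEEE Trans. Inform. Theory}.

\end{thebibliography}

\end{document}
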